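\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{CaseI}{Case I}
\newtheorem*{CaseII}{Case II}
\newtheorem*{CaseIII}{Case III}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{mainresult}{Main Result}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\OK{\mathcal{O}_K}
\def\tR{\tilde{R}}
\def\bc{\mathbf{c}}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Gorenstein orders in number fields}
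\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of Gorenstein orders of index at most $X$ in a number field of arbitrary degree $n$. The exponent of $X$ is $1$ for $n \leq 7$, and is an explicit rational number close to $\frac{n}{12}+\frac12$ for $n \geq 8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{KMT}, Kaplan, Marcinek and Takloo-Bighash studied the problem of counting the orders in a fixed number field. The corresponding question for $\Z^n$ goes back to Bhargava (see \cite{Liu}). In this paper, we solve the problem for Gorenstein orders in every degree.

Let $K$ be an \'etale $\Q$-algebra of degree $n \geq 2$, for instance a number field or $\Q^n$. An order $R \subset \OK$ is \emph{Gorenstein} if $\Hom(R,\Z)$ is an invertible $R$-module. These are the orders in which every fractional ideal is reflexive \cite{Bass}, and the ones to which the structure theory of Casnati and Ekedahl \cite{CE} applies. We set
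\begin{align*}
N_K(X)&:=\#\{\text{Gorenstein orders $R \subset \OK$ with $[\OK:R] \leq X$}\},\\
\rho_K&:=\#\{\text{Galois orbits on two-element subsets of $\Hom(K,\overline{\Q})$}\}.
\end{align*}
We will prove the following (Corollary \ref{C:Main}).

\begin{mainresult}
There is a constant $C_K>0$ such that, as $X \to \infty$,
\begin{enumerate}
\item $N_K(X) \sim C_K X(\log X)^{\rho_K-1}$ if $n \leq 7$,
\item $N_K(X) \sim C_K X^{a_n}$ if $n \geq 8$, where
$$
a_n=\begin{cases}
\dfrac{n^2+6n-8}{12n} & \text{ if $n$ is even,}\\[2ex]
\dfrac{n^2+6n-11}{12n} & \text{ if $n$ is odd.}
\end{cases}
$$
\end{enumerate}
\end{mainresult}

\begin{remarks}
\begin{enumerate}
\item[]
\item The first values are $a_8=\frac{13}{12}$, $a_9=\frac{31}{27}$, $a_{10}=\frac{19}{15}$, $a_{11}=\frac43$.
\item The discriminant of $R$ is $[\OK:R]^2$ times that of $K$, so we also obtain a count by discriminant. Since $a_n>2$ for $n \geq 19$, the number of Gorenstein orders in a single field of degree $n \geq 19$ grows faster than linearly in the discriminant.
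\end{enumerate}
\end{remarks}

Let us compare this with earlier work on the number $N_K^{\rm all}(X)$ of all orders of index at most $X$. The cubic and quartic cases were studied by Datskovsky and Wright \cite{DW} and by Nakagawa \cite{Nakagawa}, and in our notation the main theorem of \cite{KMT} is:

\begin{thm}[Kaplan--Marcinek--Takloo-Bighash]
Let $K$ be a number field of degree $n$. If $n \leq 5$, then $N_K^{\rm all}(X)$ is asymptotic to a constant times $X(\log X)^{\rho_K-1}$. If $n \geq 6$, then
$$X(\log X)^{\rho_K-1} \ll N_K^{\rm all}(X) \ll X^{n/2-7/6+\epsilon}.$$
\end{thm}

For $n \geq 6$, we know of no earlier determination of the order of growth of $N_K(X)$. For $n\geq 7$ it cannot be obtained by bounding $N_K^{\rm all}(X)$, because of a construction of Brakenhoff \cite{Brakenhoff} (see also Isham \cite{Isham}). Every subgroup between $\Z+p^2\OK$ and $\Z+p\OK$ is an order. Summing over $p$, one finds for each $0 \leq d \leq n-1$ that
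$$
N_K^{\rm all}(X) \gg X^{b}/\log X, \qquad b=\frac{d(n-1-d)+1}{n-1+d}.
$$
For $n \geq 7$ and $d=\lfloor \frac{n-1}{2} \rfloor$, we have $b>\frac{n-1}{6}$, so $b$ exceeds the exponent in our main result. Thus \emph{in degree $n \geq 7$, the Gorenstein orders have density zero, with a power saving}.

The heart of the problem is to bound the dimension of a family of Gorenstein subalgebras of $k[[t]]^n$, i.e. of Gorenstein curve singularities with a given normalization. When the conductor has the same exponent on all $n$ branches, we do this by a tangent space calculation. It uses only self-duality and multiplication by one general element, in the spirit of the work of Goresky, Kottwitz and MacPherson on affine Springer fibers \cite{GKM}. To treat an arbitrary conductor, we express the number of orders as a limit of mixed moments of exponential sums in many variables, and then apply H\"older's inequality, as one does in the circle method \cite{Vaughan}. These moments are non-archimedean relatives of the moments of oscillatory integrals studied by Berry \cite{Berry}. The return to $\Z$ uses the cone integrals of du Sautoy and Grunewald \cite{dSG}.

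\subsection{Notation}
We set
$$
l:=\left\lfloor \frac{n-2}{2} \right\rfloor, \qquad Q_n:=\left\lfloor \frac{(n-3)^2}{4} \right\rfloor, \qquad \sigma_n:=1+\frac{Q_n-6}{3n}.
$$
Thus $Q_n=l(l-1)$ for $n$ even, and $Q_n=l^2=\frac12(Q_{n-1}+Q_{n+1})$ for $n$ odd. Let $\delta_0:=3n/2$ for $n$ even and $\delta_0:=3n$ for $n$ odd, so that
$$a_n=\sigma_n+1/\delta_0 \quad \text{ for } n \geq 8.$$
For $n \leq 7$, we put $a_n:=1$. The sequence $\sigma_n$ is increasing, $\sigma_n<a_n$ for all $n$, and $a_7<a_8<a_9<\cdots$.

The letter $k$ denotes a finite field $\F_q$ of odd characteristic $p$, or its algebraic closure. We write $O:=k[[t]]$, $F:=k((t))$ and $\tR:=O^n$. The valuation on $F$ is $v$, the length of an $O$-module is $\ell$, and $x_+:=\max(x,0)$. The factors of $\tR$ are its \emph{branches}, and $\iota_1, \ldots, \iota_n$ are the corresponding idempotents. An \emph{order} in $\tR$ is a unital $O$-subalgebra $R$ with $\delta(R):=\ell(\tR/R)<\infty$.

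We pass between dimensions and point counts by the Lang--Weil estimates \cite{LW}, in the following form. A quasi-projective variety $V$ of dimension $d$ over $\F_q$ has $O(q^d)$ rational points. It has $q^d(1+O(q^{-1/2}))$ points if it has just one geometric component of dimension $d$. The constants depend only on the ambient dimension and on the number and degrees of the defining polynomials. In general, $\limsup_f q^{-fd}\#V(\F_{q^f})$ is the number of geometric components of dimension $d$.

\subsection{Outline of paper}
In Section \ref{S:Geometry}, we study the variety $\G_\delta$ of Gorenstein orders of colength $\delta$ in $\tR$. We construct the family responsible for the main term in Section \ref{S:Principal}. In Sections \ref{S:Deformation} and \ref{S:Numerical}, we bound the dimension of any family whose conductor is the same on all branches.

In Section \ref{S:Sums}, we prove the moment formula, which allows us to compare different conductors. One moment, needed only when $n$ is odd, is estimated directly by Gauss sums in Section \ref{S:Three}.

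In Section \ref{S:Main}, we combine these results. Section \ref{S:Dimension} bounds $\dim \G_\delta$, Section \ref{S:Transfer} carries the bounds from $k[[t]]$ to $\Z_p$, and Section \ref{S:Euler} deduces the asymptotic formula.

\section{Geometry of $\G_\delta$}\label{S:Geometry}

\subsection{Stratification by conductor}
An order of colength $\delta$ contains $t^\delta\tR$, and the Gorenstein condition is open. The Gorenstein orders of colength $\delta$ therefore form a locally closed subvariety $\G_\delta$ of a Grassmannian of subspaces of $\tR/t^\delta\tR$, defined over $\F_p$.

An order is local iff it lies in $O+t\tR$, and every order is a product of local orders along a partition of the branches. We say that $R$ has \emph{conductor} $\bc=(c_1, \ldots, c_n)$ if the largest ideal of $\tR$ contained in $R$ is $\prod t^{c_i}O$. If $R$ is local, then all $c_i \geq 1$, since $n \geq 2$. We define
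$$
\G(\bc):=\{\text{local Gorenstein orders with conductor $\bc$}\},
$$
a constructible set, and we abbreviate $\G(c, \ldots, c)$ to $\G(c^n)$.

For a lattice $L \subset F^n$, put $L^\vee:=\{\phi \in F^n : \Tr(\phi L) \subset O\}$. An order $R$ is Gorenstein iff $R^\vee=\phi R$ for some $\phi$. Equivalently, $R$ is self-dual for the form $\langle a,b \rangle:=\Tr(\phi ab)$.

\begin{lemma}\label{L:Duality}
Let $R$ be an order, and let $\phi \in R^\vee$ satisfy $v(\phi_i)=-c_i$. Then $2\delta(R) \geq \sum c_i$, with equality iff $R^\vee=\phi R$. In the case of equality, $R$ has conductor $\bc$, and the elements of $R^\vee$ with the same valuations as $\phi$ are those of $\phi R^\times$.
\end{lemma}
\begin{proof}
We have $\phi R \subset R^\vee$ and $\ell(R^\vee/\phi R)=2\delta(R)-\sum c_i$. If $R^\vee=\phi R$, the conductor ideal is $(R^\vee\tR)^\vee=\phi^{-1}\tR$. The last assertion holds because $R \cap \tR^\times=R^\times$.
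\end{proof}

In particular, $\G(\bc) \subset \G_\delta$ with $\delta=\frac12\sum c_i$. Whenever a conductor is given, $\delta$ will denote this number.

\subsection{Construction of the principal family}\label{S:Principal}
In this section, we assume $n \geq 4$. Put $h:=1$ if $n$ is even, and $h:=2$ if $n$ is odd.

\begin{definition}
The \emph{principal family} $\B \subset \G_{\delta_0}$ consists of the Gorenstein orders with conductor $(3h, \ldots, 3h)$ which are contained in $O+t^h\tR$.
\end{definition}

\begin{proposition}\label{P:Principal}
The variety $\B$ has dimension $\sigma_n\delta_0$, and has exactly one geometric component of this dimension.
\end{proposition}
\begin{proof}
Put $c:=3h$. We count pairs $(R,u)$ over $\F_q$, where $R \in \B$, $u \in (\tR/t^c\tR)^\times$, and $R^\vee=t^{-c}uR$. By Lemma \ref{L:Duality}, each $R$ occurs with $q^{\delta_0}(1-q^{-1})$ values of $u$. Since $1 \in R$, we must have $\sum u_i \equiv 0 \bmod t^c$. The number of such $u$ is asymptotic to $q^{c(n-1)}=q^{2\delta_0-c}$ as $q \to \infty$.

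Fix such a $u$, and lift it to $\tR^\times$ so that $\sum u_i=0$. The form $\Tr(uab)$ is unimodular on $\tR$, and $1$ is isotropic. Hence $\tR$ is the orthogonal sum of a hyperbolic plane $O \cdot 1 \oplus Ow$ and a unimodular lattice $H$ of rank $n-2$. A lattice which is self-dual for $t^{-c}\Tr(uab)$, contains $1$, and lies in $O+t^h\tR$ has the form
$$
R=O \oplus L \oplus t^cOw, \qquad t^{2h}H \subset L \subset t^hH.
$$
These lattices correspond, via $W:=t^{-h}L/t^hH$, to the submodules $W=W^\perp$ of $H/t^hH$. Each of them is a ring. Indeed, for $a,b,b' \in R \cap t^h\tR$, both $\langle ab,b' \rangle$ and $\langle ab,1 \rangle=\langle a,b \rangle$ lie in $O$, so $ab \in R$ by self-duality. It remains to count the $W$.

If $n$ is even, $W$ is a Lagrangian subspace of a quadratic space of dimension $2l$. The number of these is asymptotic to $2q^{l(l-1)/2}$ if $(-1)^{n/2}\prod u_i$ is a square, and is zero otherwise. The first case occurs for asymptotically half of the $u$, because $\prod u_i$ is a product of pairwise non-proportional linear forms on the hyperplane $\sum u_i=0$.

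If $n$ is odd, the reduction of $W$ modulo $t$ is an isotropic subspace $V$, say of dimension $j \leq l$, in a quadratic space of dimension $2l+1$. There are asymptotically $q^{j(2l+1-j)-j(j+1)/2}$ choices for $V$. The kernel of $W \to V$ is $tV^\perp$. The lifts of $V$ modulo $tV^\perp$ form a torsor under the bilinear forms on $V$, and isotropy determines the symmetric part. This leaves $q^{j(j-1)/2}$ choices of $W$ for each $V$. The total exponent $j(2l-j)$ has its unique maximum $l^2$ at $j=l$.

In both cases, the average number of $W$ is asymptotic to $q^{cQ_n/6}$. Thus
$$\#\B(\F_q) \sim q^{\delta_0-c+cQ_n/6}=q^{\sigma_n\delta_0},$$
and the proposition follows from the Lang--Weil estimates.
\end{proof}

\begin{remark}
For $n$ even, a general member of $\B$ is the cone over a self-associated set of $n$ points in $\mathbb{P}^{n/2-1}$. The Gorenstein property of these cones is well known \cite{EP}.
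\end{remark}

\subsection{Deformation theory}\label{S:Deformation}
For the rest of Section \ref{S:Geometry}, $k$ is algebraically closed. We fix $c \geq 2$, and set $\theta:=\lfloor c/3 \rfloor$. For $R \in \G(c^n)$ and $i \neq j$, define the order of contact of two branches, and its truncation, by
$$
\omega_{ij}:=\min_{a \in R}v(a_i-a_j), \qquad d_{ij}:=\min(\omega_{ij},\theta).
$$
For distinct $i,j,m$, we have the ultrametric inequality $d_{im} \geq \min(d_{ij},d_{jm})$.

\begin{lemma}\label{L:Basis}
Let $R \in \G(c^n)$. After renumbering the branches, we have:
\begin{enumerate}
\item The maximum of the $d_{ij}$ is attained by a pair containing $1$.
\item $R$ has a basis $b_1=1, b_2, \ldots, b_n$ with $b_i \in t^{e_i}(\iota_i+\sum_{j>i}O\iota_j)$, where $0=e_1<e_2 \leq \cdots \leq e_n$.
\item $e_i+e_{n+1-i}=c$.
\item $d_{ij} \leq c-e_i$ for $i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
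Choose the first branch so that (1) holds, and put $b_1=1$. Having chosen $i-1$ branches, consider the elements of $R$ which vanish on them, and pick an element and a coordinate of least valuation. After scaling by a unit, these are $b_i$ and the $i^{th}$ branch. Since $R$ is local, $e_2>0$, and (2) follows.

The $e_i$ are the elementary divisors of $R$ relative to $\tR$. Those of $R^\vee=\phi R$ are the numbers $-e_i$, and also the numbers $e_i-c$. This gives (3).

For (4), let $b_i^* \in R$ be the dual basis with respect to $\langle\ ,\ \rangle$. Since $b_i^*$ is orthogonal to $b_{i+1}, \ldots, b_n$, it vanishes on the branches $j>i$. Then $\langle b_i^*,b_i \rangle=1$ shows that its $i^{th}$ coordinate has valuation $c-e_i$.
\end{proof}

With this numbering, we put
$$
\mu_i:=e_i-c/2, \qquad d_1:=0, \qquad d_j:=\max_{i<j}d_{ij} \quad (j \geq 2).
$$
Thus $\mu_{n+1-i}=-\mu_i$ and $\mu_n=c/2$.

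We will estimate lengths by means of pivots. Let $L$ be a lattice in an $F$-vector space with an ordered basis. Its \emph{pivot} $\lambda_\alpha(L)$ is the least valuation of the $\alpha^{th}$ coordinate of a vector of $L$ whose earlier coordinates vanish. If $L' \subset L$, then $\ell(L/L')=\sum_\alpha(\lambda_\alpha(L')-\lambda_\alpha(L))$. Consequently, any two lattices $\Gamma$ and $\Lambda$ satisfy
\begin{equation}\label{E:Pivots}
\ell(\Gamma/\Gamma \cap \Lambda) \geq \sum_\alpha(\lambda_\alpha(\Lambda)-\lambda_\alpha(\Gamma))_+.
\end{equation}

\begin{proposition}\label{P:Tangent}
Let $Z \subset \G(c^n)$ be an irreducible locally closed subvariety on which the elementary divisors and the $d_{ij}$ are constant. Fix $R \in Z$, and number the branches as in Lemma \ref{L:Basis}. Then
$$
\dim Z \leq \delta+\sum_{i<j}\min\big(d_{ij},(\mu_i+\mu_j)_+\big)-\sum_j\max(d_j,2\mu_j).
$$
\end{proposition}
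\begin{proof}
Write $R^\vee=\phi R$, where $\phi=t^{-c}u$ and $u \in \tR^\times$. We regard $\End R$ and $\End \tR$ as lattices in $\End_F(F^n)$, and elements of $F^n$ as diagonal operators. Both lattices are stable under the adjoint $A \mapsto A^*$ with respect to $\langle\ ,\ \rangle$. (For $\End \tR$, this uses the equality of the $c_i$.) Define
\begin{align*}
\mathfrak{s}&:=\{\Psi \in \End \tR : \Psi^*=-\Psi\},\\
T&:=\{y \in \tR : v(y_i-y_j) \geq d_{ij} \text{ for all } i \neq j\}.
\end{align*}
The lattice $T$ contains $t^\theta\tR$, as well as every member of $Z$. Since $k$ is infinite, we may choose $x \in R$ with $v(x_i-x_j)=\omega_{ij}$ for all $i \neq j$. Consider the map
\begin{align*}
\pi: \mathfrak{s}/(\mathfrak{s} \cap \End R) \oplus T/R &\rightarrow \End_F(F^n)/\End R,\\
(\Psi,y) &\mapsto [\Psi,x]-y.
\end{align*}

\begin{claim}
$\dim Z \leq \ell(\ker \pi)$.
\end{claim}

The variety $Z$ lies in one orbit of $GL_n(O/t^c)$. The stabilizer is the unit group of an algebra, hence smooth. Every tangent vector to $Z$ at $R$ therefore has the form $(1+\epsilon A)R[\epsilon]$ with $A \in \End \tR$, and it is determined by $A$ modulo $\End R$. Since $Z$ is reduced, this lattice is a subalgebra contained in $T[\epsilon]$. That is,
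\begin{equation}\label{E:Leibniz}
A(R) \subset T, \qquad A(ab) \equiv aA(b)+bA(a) \bmod R \quad (a,b \in R).
\end{equation}
In particular, $A(1) \in R$. Pairing the congruence with $1$ gives
$$\langle A^*(1)a,b \rangle \equiv \langle (A+A^*)a,b \rangle \bmod O,$$
so $A+A^*-A^*(1) \in \End R$ by self-duality. Setting $\Psi:=\frac12(A-A^*) \in \mathfrak{s}$, we obtain
$$
A \equiv \Psi+\tfrac12A^*(1) \equiv \Psi-\Psi(1) \bmod \End R.
$$
Taking $a=x$ in \eqref{E:Leibniz} gives $[A,x]-A(x) \in \End R$, and hence $\pi(\Psi,A(x))=0$. Thus the tangent space to $Z$ lies in the image of $\ker \pi$ under the linear map $(\Psi,y) \mapsto \Psi-\Psi(1) \bmod \End R$. This proves the claim.

Next, we compute the length of the source of $\pi$. Identify $\End_F(F^n)$ with $F^n \otimes F^n$ using the form $\Tr(uab)$. The adjoint becomes the exchange of factors, and
$$\End \tR=\tR \otimes \tR, \qquad \End R=t^{-c}R \otimes R.$$
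Using the basis $t^{-e_i}b_i$ of $\tR$, we find
$$
\ell(\mathfrak{s}/\mathfrak{s} \cap \End R)=\sum_{i<j}(\mu_i+\mu_j)_+.
$$
The $j^{th}$ pivot of $T$ is at least $d_j$ by definition. Equality holds for $j=1$ because $1 \in T$. For $j \geq 2$, it is attained by $t^{d_j}(\iota_j+\sum \iota_m)$, where the sum is over the $m \neq j$ with $d_{jm}>d_j$; this vector lies in $T$ by the ultrametric inequality. Therefore
$$\ell(T/R)=\delta-\sum_j d_j.$$

Finally, we bound the image of $\pi$ from below. In the space of symmetric tensors, let $\Gamma$ be the lattice spanned by the diagonal operators in $T$ and the tensors
$$t^{d_{ij}}(\iota_i \otimes \iota_j+\iota_j \otimes \iota_i), \qquad i<j.$$
We check that the image of $\pi$ contains the class of each generator. This is clear for $T$. If $\omega_{ij} \leq \theta$, the displayed tensor is a unit times $[\Psi,x]$, where $\Psi=\iota_i \otimes \iota_j-\iota_j \otimes \iota_i$.

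If $\omega_{ij}>\theta$, put $z:=u_i^{-1}\iota_i-u_j^{-1}\iota_j$. The functional $a \mapsto t^{-\omega_{ij}}(a_i-a_j)$ is integral on $R$, so $t^{c-\omega_{ij}}z \in R$, and $t^{c-2\omega_{ij}}z \otimes z \in \End R$. Since
$$c-2\omega_{ij} \leq (3\theta+2)-2(\theta+1)=\theta,$$
we have $t^\theta z \otimes z \in \End R$. The diagonal part of this tensor lies in $t^\theta\tR \subset T$, and its off-diagonal part is a unit times the required generator.

Order the coordinates $(i,j)$, $i \leq j$, of a symmetric tensor lexicographically. The pivots of $\Gamma$ are $d_{ij}$ for $i<j$, and $d_j$ for $i=j$. By Lemma \ref{L:Basis} (2), the symmetric part of $\End R$ has pivots $\mu_i+\mu_j$. Now \eqref{E:Pivots} gives
$$
\ell(\operatorname{im} \pi) \geq \sum_{i<j}(\mu_i+\mu_j-d_{ij})_++\sum_j(2\mu_j-d_j)_+.
$$
Subtracting this from the length of the source, we obtain the proposition.
\end{proof}

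\subsection{Dimension of the strata with constant conductor}\label{S:Numerical}
Our first step is to eliminate the $d_{ij}$ from Proposition \ref{P:Tangent}.

\begin{lemma}\label{L:Layers}
In the situation of Proposition \ref{P:Tangent},
$$
\dim Z \leq \delta-c+\sum_{1<i<j<n}\min\big(\tfrac{c}{2}-\mu_j,(\mu_i+\mu_j)_+\big)-\sum_{1<j<n}(2\mu_j-\theta)_+.
$$
\end{lemma}
\begin{proof}
Proposition \ref{P:Tangent} says that $\dim Z \leq \delta+\int_0^c\Phi(s)\,ds$, where
$$
\Phi(s):=\#\{i<j : d_{ij}>s,\ \mu_i+\mu_j>s\}-\#\{j : d_j>s \text{ or } 2\mu_j>s\}.
$$
Fix $s \in (0,c)$, and call $i$ and $j$ equivalent if $i=j$ or $d_{ij}>s$. If every class is a singleton, as is always the case when $s \geq \theta$, then
$$\Phi(s)=-1-\#\{1<j<n : 2\mu_j>s\}.$$

Now suppose that some class is not a singleton. By Lemma \ref{L:Basis} (1), the index $1$ is not last in its class. The number of $j$ with $d_j>s$ is the number of indices which are not first in their class, and this equals the number $N$ of indices which are not last.

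Consider the pairs $i<j$ counted by the first term of $\Phi(s)$. None has $i=1$, since $\mu_1+\mu_j \leq 0$. Hence at most $N-1$ of them have $j$ last in its class. For the remaining pairs, we have $j<n$, and $s<c-e_j=\frac{c}{2}-\mu_j$ by Lemma \ref{L:Basis} (4). Thus
$$
\Phi(s) \leq -1+\#\{1<i<j<n : s<\tfrac{c}{2}-\mu_j,\ s<\mu_i+\mu_j\}.
$$
Integrating over $s$ gives the result.
\end{proof}

We now measure the distance from the elementary divisors of the principal family. For $1 \leq a \leq l$ and $s \geq 0$, define
\begin{align*}
m_a&:=\mu_{n-a}, & \nu_a&:=m_a-c/6,\\
\alpha(s)&:=\#\{a : \nu_a>s\}, & \beta(s)&:=\#\{a : \nu_a<-2s\},
\end{align*}
and put $D:=2\beta-\alpha$. Note that $m_1 \geq \cdots \geq m_l \geq 0$. Finally, set
$$
P:=\begin{cases}
D(D-2)+\alpha & \text{ if $n$ is even,}\\
D^2+\alpha & \text{ if $n$ is odd.}
\end{cases}
$$
We always have $P \geq 0$. Indeed, $D(D-2)$ is negative only when $D=1$. In that case it equals $-1$, and $\alpha$ is odd.

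\begin{proposition}\label{P:Defect}
In the situation of Proposition \ref{P:Tangent},
$$
\dim Z \leq \delta+\frac{c}{6}(Q_n-6)-\Delta, \qquad \Delta:=\Big(\frac{c}{3}-\theta\Big)\alpha(0)+\frac12\int_0^\infty P(s)\,ds \geq 0.
$$
\end{proposition}
\begin{proof}
In the first sum of Lemma \ref{L:Layers}, only pairs with $i+j>n+1$ contribute. For these, $j=n-a$ for some $a$, and either $i \in \{n-b,b+1\}$ with $a<b \leq l$, or $n$ is odd and $i=\frac{n+1}{2}$. The two terms belonging to $a<b$ add up to
\begin{align*}
&\min(\tfrac{c}{2}-m_a,m_a+m_b)+\min(\tfrac{c}{2}-m_a,m_a-m_b)\\
&\qquad \leq \min(2m_a,\tfrac{c}{2}-m_b)=\tfrac{c}{3}+\min(2\nu_a,-\nu_b).
\end{align*}
For $n$ odd, the term with $i=\frac{n+1}{2}$ is at most $m_a=\frac{c}{6}+\nu_a$. For either parity of $n$, the constants $\frac{c}{3}$ and $\frac{c}{6}$ add up to $cQ_n/6$.

If $\nu_a$ and $\nu_b$ are both non-negative, then $\min(2\nu_a,-\nu_b)=-\min(\nu_a,\nu_b)$. If both are non-positive, it equals $-4\min(|\nu_a|/2,|\nu_b|/2)$. In the remaining case, it equals $2\min(\nu_a,|\nu_b|/2)$. Therefore
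$$
\sum_{a<b}\min(2\nu_a,-\nu_b)=\int_0^\infty\Big(2\alpha\beta-\binom{\alpha}{2}-4\binom{\beta}{2}\Big)ds=\int_0^\infty\Big(D-\frac{D^2}{2}+\frac{3\alpha}{2}\Big)ds.
$$
For $n$ odd, we must add $\sum \nu_a=-\int_0^\infty D\,ds$. Finally, the sum which is subtracted in Lemma \ref{L:Layers} satisfies
$$
\sum_a(2m_a-\theta)_+ \geq \sum_{\nu_a>0}\Big(2\nu_a+\frac{c}{3}-\theta\Big)=2\int_0^\infty\alpha\,ds+\Big(\frac{c}{3}-\theta\Big)\alpha(0).
$$
Collecting terms, we obtain the stated bound.
\end{proof}

\begin{corollary}\label{C:Constant}
Let $n \geq 2$ and $c \geq 2$.
\begin{enumerate}
\item $\dim \G(c^n) \leq \delta+\frac{c}{6}(Q_n-6)$.
\item $\dim \G(2^n) \leq \delta-2$.
\item If $n \geq 8$ is even and $c \in \{4,5\}$, then $\dim \G(c^n) \leq \delta+\frac{c}{6}(Q_n-6)-\frac23$.
\item If $n \geq 5$ is odd, then $\dim(\G(6^n) \setminus \B)<\dim \B$.
\end{enumerate}
\end{corollary}
\begin{proof}
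The set $\G(c^n)$ is a finite union of varieties $Z$ as above, so (1) follows from Proposition \ref{P:Defect}. If $c=2$, then $\mu_j=0$ for $1<j<n$, and (2) follows from Lemma \ref{L:Layers}.

In (3), we have $l \geq 3$, $\frac{c}{3}-\theta \geq \frac13$, and $|\nu_a| \geq \frac13$ for all $a$. If $\alpha(0) \geq 2$, then $\Delta \geq \frac23$. Otherwise, we use the fact that $\alpha$ and $\beta$ are constant on $[0,\frac16)$, with sum $l$. If $\alpha(0)=1$, then $D \geq 3$ and $P \geq 4$ on this interval, so $\Delta \geq \frac13+\frac13$. If $\alpha(0)=0$, then $D \geq 6$ and $P \geq 24$ there, so $\Delta \geq 2$.

In (4), an order outside $\B$ has $e_2=1$. Then $\nu_1=1$, so $\Delta>0$.
\end{proof}

\section{Exponential sums}\label{S:Sums}
In this section, we compare $\G(\bc)$ with the varieties $\G(c_i^n)$. We take $k=\F_q$, where $q$ ranges over the powers of a fixed odd prime. Implied constants are independent of $q$.

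\subsection{The moment formula}
Fix an additive character $\chi$ of $F$ which is trivial on $O$ but not on $t^{-1}O$. For $c \geq 1$ and $f \in O[[z_1, \ldots, z_r]]$, define
$$
S_c(f):=q^{r(c/2-1)}\int_{O^\times}\int_{(tO)^r}\chi(t^{-c}uf(z))\,dz\,du,
$$
where $dz$ and $du$ are Haar probability measures. Replacing $u$ by $-u$ shows that $S_c(f)$ is real. Let $df$ be the Haar measure of total mass $q^r$ on the compact group $O[[z_1, \ldots, z_r]]$.

\begin{proposition}\label{P:Moment}
For any $c_1, \ldots, c_n \geq 1$,
$$
\lim_{r \to \infty}\int\prod_{i=1}^nS_{c_i}(f)\,df=(1-q^{-1})^{1-n}q^{-\delta}\,\#\G(\bc)(\F_q).
$$
\end{proposition}
\begin{proof}
Choose $\phi_i \in t^{-c_i}O^\times$ and points $z^{(i)} \in (tO)^r$, for $i=1, \ldots, n$, independently and uniformly at random. Integrating over each coefficient of $f$, we see that the integral equals $q^{r(\delta-n+1)}$ times the probability that
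\begin{equation}\label{E:Event}
\sum_{i=1}^n\phi_i\,g(z^{(i)}) \in O \quad \text{ for every monomial $g$.}
\end{equation}
The $r$ coordinate functions give $r$ independent uniform elements of $t\tR$. Let $R_z$ be the order generated by these elements and the ideal $\mathfrak{c}:=\prod t^{c_i}O$. Since $\Tr(\phi\mathfrak{c}) \subset O$, condition \eqref{E:Event} says that $\phi \in R_z^\vee$.

The order $R_z$ is one of the finitely many local orders $R$ containing $\mathfrak{c}$. The index of $R \cap t\tR$ in $t\tR$ is $q^{\delta(R)-n+1}$, and $r$ random elements of $R \cap t\tR$ generate the finite algebra $R/\mathfrak{c}$ with probability tending to one. Hence $R_z=R$ with probability $q^{-r(\delta(R)-n+1)}(1+o(1))$, and the integral is
$$
\sum_R q^{r(\delta-\delta(R))}(1+o(1))\operatorname{Prob}(\phi \in R^\vee).
$$
By Lemma \ref{L:Duality}, the terms with $\delta(R)<\delta$ vanish. The terms with $\delta(R)>\delta$ tend to zero. The same lemma shows that the non-zero terms with $\delta(R)=\delta$ are those with $R \in \G(\bc)$, and that for these
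$$\operatorname{Prob}(\phi \in R^\vee)=[\tR^\times:R^\times]^{-1}=(1-q^{-1})^{1-n}q^{-\delta}. \qedhere$$
\end{proof}

From now on, $n \geq 3$ is fixed, and $r$ tends to infinity through integers
$$r \equiv l+1 \bmod 2.$$
This choice of parity matters only in Lemma \ref{L:Three}. For real $s \geq 2$, put
$$
J_c(s):=\limsup_r\int|S_c(f)|^s\,df.
$$

\begin{corollary}\label{C:Holder}
\begin{enumerate}
\item[]
\item If $s$ is an even integer, then $J_c(s) \ll q^{\dim \G(c^s)-cs/2}$.
\item $J_c(\lambda s+(1-\lambda)s') \leq J_c(s)^\lambda J_c(s')^{1-\lambda}$ for $0<\lambda<1$.
\item If $\sum 1/s_i=1$ and $J_{c_i}(s_i) \ll q^{M_i}$, then $\dim \G(\bc) \leq \delta+\sum M_i/s_i$.
\item If some $c_i=1$, then $\G(\bc)$ is empty.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $S_c$ is real, (1) is Proposition \ref{P:Moment} for $s$ branches. Part (2) is H\"older's inequality. Together they show that $J_c(s)$ is always finite. H\"older's inequality and Proposition \ref{P:Moment} also give
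$$\#\G(\bc)(\F_q) \leq q^\delta\prod_i J_{c_i}(s_i)^{1/s_i},$$
which implies (3). Finally, $|S_1| \leq q^{-r/2}$, so $J_1(n)=0$. The same inequality then gives (4).
\end{proof}

\subsection{Moments in conductor three}\label{S:Three}
When $n$ is odd, interpolation between the even moments does not quite suffice for $c=3$. In this case, however, $S_c$ can be evaluated.

\begin{lemma}\label{L:Three}
Suppose that $n=2l+3$ is odd and $n \leq s \leq n+1$. Then
$$J_3(s) \ll q^{(l+1)(s-l-4)/2-3}.$$
In particular, $J_3(n) \ll q^{(Q_n-7)/2}$.
\end{lemma}
\begin{proof}
Write $f(ty) \equiv f_0+tf_1(y)+t^2f_2(y) \bmod t^3$, with $f_i$ homogeneous of degree $i$. Let $j$ be the corank of $f_2$ modulo $t$. The integral over $y$ vanishes unless $f_1 \equiv 0 \bmod t$ and $t^{-1}f_1$ vanishes modulo $t$ on the radical of $f_2$. For given $f_2$, this has probability $q^{-r-j}$. When it happens, completing the square shows that the integral over $y$ is
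$$
\zeta\, q^{-(r-j)/2}\eta(u)^{r-j}\chi(t^{-3}uf_0').
$$
Here $\eta$ is the quadratic character of $\F_q^\times$, $\zeta$ has absolute value one and is independent of $u$, and $f_0'$ is a translate of $f_0$ by an element of $t^2O$ depending only on $f_1$ and $f_2$.

The average over $u$ of $\eta(u)^{r-j}\chi(t^{-3}uf_0')$ vanishes unless $f_0' \in t^2O$. If $r-j$ is even, it is $1$ when $f_0' \in t^3O$, and $-1/(q-1)$ when $v(f_0')=2$. If $r-j$ is odd, it is $O(q^{-1/2})$. The mean over $f_0$ of the $s^{th}$ power of its absolute value is therefore $O(q^{-3})$ in the first case, and $O(q^{-2-s/2})$ in the second.

Summing over the possible radicals shows that $f_2$ has corank $j$ with probability $O(q^{-j(j+1)/2})$, uniformly in $r$ and $j$. Taking the normalizations of $S_3$ and $df$ into account, we obtain
$$
J_3(s) \ll \sum_{j \equiv l+1 \,(2)}q^{j(s-3-j)/2-3}+\sum_{j \equiv l \,(2)}q^{j(s-3-j)/2-2-s/2}.
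$$
Each sum is bounded by a constant times its largest term. Since $\frac{s-3}{2} \in [l,l+\frac12]$, these terms occur at $j=l+1$ and $j=l$ respectively. The exponent of the second minus that of the first is $l+3-s \leq 0$, so the first dominates.
\end{proof}

\section{Proof of main results}\label{S:Main}

\subsection{The dimension of $\G_\delta$}\label{S:Dimension}

\begin{theorem}\label{T:Dimension}
In every odd characteristic, we have:
\begin{enumerate}
\item $\dim \G_\delta \leq \sigma_n\delta$ for all $\delta$.
\item If $n \leq 7$ and $\delta \geq 2$, then $\dim \G_\delta<\delta-1$.
\item If $n \geq 8$, $\delta \geq 1$ and $\delta \neq \delta_0$, then $\dim \G_\delta<a_n\delta-1$.
\item If $n \geq 8$, then $\G_{\delta_0}$ has dimension $a_n\delta_0-1$, and has exactly one geometric component of this dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
We first consider local orders. For $n=2$, the only order of colength $\delta$ is $O+t^\delta\tR$, and the assertions are clear. Let $n \geq 3$. By Corollary \ref{C:Holder} (4), we may assume that all $c_i \geq 2$.

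Apply Corollary \ref{C:Constant} with $n$ branches if $n$ is even, and with $n-1$ and $n+1$ branches if $n$ is odd. By Corollary \ref{C:Holder} (1), (2) and Lemma \ref{L:Three}, we have $J_c(n) \ll q^{M_c}$, where
$$
M_c:=\begin{cases}
-2 & \text{ if } c=2,\\
\frac12(Q_n-7) & \text{ if $c=3$ and $n$ is odd,}\\
\frac{c}{6}(Q_n-6)-\frac23 & \text{ if $c \in \{4,5\}$ and $n \geq 9$ is odd,}\\
\frac{c}{6}(Q_n-6) & \text{ otherwise.}
\end{cases}
$$
Corollary \ref{C:Holder} (3), with all $s_i=n$, now gives
\begin{equation}\label{E:Average}
\dim \G(\bc)+1-\delta \leq \frac1n\sum_{i=1}^n(M_{c_i}+1).
\end{equation}
Since $M_c \leq \frac{c}{6}(Q_n-6)$ for all $c$, we obtain $\dim \G(\bc) \leq \sigma_n\delta$. For the finer bounds, there are three cases.

\begin{CaseI}
$3 \leq n \leq 7$.
\end{CaseI}
Here $Q_n \leq 2$, except that $Q_7=4$. It follows that $M_c<-1$ for every $c$, so $\dim \G(\bc)<\delta-1$.

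\begin{CaseII}
$n \geq 8$ is even.
\end{CaseII}
We have $(a_n-1)\delta=\frac1n\sum\frac{c_i}{6}(Q_n-4)$. Moreover, $M_c+1 \leq \frac{c}{6}(Q_n-4)$, with equality only for $c=3$. By \eqref{E:Average}, $\dim \G(\bc)<a_n\delta-1$ unless $\bc=(3, \ldots, 3)$, in which case $\G(\bc)=\B$.

\begin{CaseIII}
$n \geq 9$ is odd.
\end{CaseIII}
Now $(a_n-1)\delta=\frac1n\sum\frac{c_i}{6}(Q_n-5)$, and $M_c+1 \leq \frac{c}{6}(Q_n-5)$, with equality only for $c \in \{3,6\}$. Thus $\dim \G(\bc) \leq a_n\delta-1$, and the inequality is strict unless every $c_i$ is $3$ or $6$. They cannot all be $3$, since $\sum c_i$ is even. If they are all $6$, the inequality is strict for $\G(\bc) \setminus \B$ by Corollary \ref{C:Constant} (4).

Suppose that both values occur. By Lemma \ref{L:Three}, and by interpolation between $n-1$ and $n+1$, we have
\begin{align*}
J_3(s) &\ll q^{(l+1)s/2-\gamma_3} \quad (n \leq s \leq n+1), & \gamma_3&:=\tfrac12(l+1)(l+4)+3,\\
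J_6(s) &\ll q^{ls-\gamma_6} \quad (n-1 \leq s \leq n), & \gamma_6&:=l(l+3)+6.
\end{align*}
At $s=n$, these exponents are $M_3$ and $M_6$. The resulting bound in Corollary \ref{C:Holder} (3) depends on the $s_i$ only through the term $-\sum \gamma_{c_i}/s_i$. Increase $s_i$ slightly where $c_i=3$ and decrease it where $c_i=6$, keeping $\sum 1/s_i=1$. Since $\gamma_6>\gamma_3$, this strictly improves \eqref{E:Average}. Hence $\dim \G(\bc)<a_n\delta-1$.

\medskip

It remains to consider non-local orders. These form finitely many products of families of local orders, each with fewer than $n$ branches, and both dimension and colength are additive. Since $\sigma_n$ is increasing, (1) follows.

We have shown that a family of local orders with $n' \geq 2$ branches and colength $\delta'$ has dimension at most $a_{n'}\delta'-1$. If $n' \leq 7$, equality holds only for $n'=2$ and $\delta'=1$. This proves (2). If $n \geq 8$, then $a_{n'}<a_n$ for $n'<n$, so the non-local orders of colength $\delta \geq 1$ have dimension less than $a_n\delta-1$. Together with Proposition \ref{P:Principal}, this proves (3) and (4).
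\end{proof}

\subsection{Passage to $\Z_p$}\label{S:Transfer}
Let $g(m)$ denote the number of Gorenstein orders of index $m$ in $\OK$. This function is multiplicative, and $g(p^\delta)$ is the number of Gorenstein orders of colength $\delta$ in $\OK \otimes \Z_p$.

\begin{proposition}\label{P:Transfer}
\begin{enumerate}
\item[]
\item For all but finitely many $p$, and all $\delta$, $g(p^\delta)$ is the number of Gorenstein $\F_p[[t]]$-orders of colength $\delta$ in $\OK \otimes \F_p[[t]]$.
\item There is a constant $C$ such that $g(p^\delta) \leq C(\delta+1)^Cp^{\sigma_n\delta}$ for all $p$ and $\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We follow the method of \cite{dSG}. Let $\Lambda$ be either $\Z_p$ or $\F_q[[t]]$, and put $q=p$ in the first case. After fixing a basis of $\OK$, we regard the columns $b_1, \ldots, b_n$ of a matrix $B \in M_n(\Lambda)$ as elements of $\OK \otimes \Lambda$. By Cramer's rule, there are polynomials $\xi^m$ and $\xi_{ij}^m$ in the entries of $B$, with integer coefficients, such that
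$$
(\det B)\cdot 1=\sum_m\xi^mb_m, \qquad (\det B)\,b_ib_j=\sum_m\xi_{ij}^mb_m.
$$
Suppose $\det B \neq 0$. The $b_i$ span an order iff all these polynomials have valuation at least $v(\det B)$. This order is Gorenstein iff its geometric special fiber has a linear form $\lambda$ for which $\lambda(ab)$ is non-degenerate. That happens iff some coefficient of $\det(\sum_m\xi_{ij}^my_m)$, viewed as a polynomial in $y_1, \ldots, y_n$, has valuation at most $n\,v(\det B)$. Thus our conditions are a finite union of systems of homogeneous, non-strict linear inequalities in the valuations of finitely many polynomials. The bases of a given order of colength $\delta$ have measure $q^{-n\delta}\prod_{i=1}^n(1-q^{-i})$.

Choose an embedded resolution $Y \to \mathbb{A}^{n^2}_\Q$ of the product of the non-zero polynomials involved, including $\det B$. Let $\{E_i\}_{i \in I}$ be the components of the total transform, and let $\kappa_i-1$ be the order of the Jacobian along $E_i$. For $p$ outside a finite set, the resolution has good reduction. A $\Lambda$-point of $Y$ which does not lie on any $E_i$ then has a contact vector $w \in \Z_{\geq 0}^I$, and the valuation of each of our polynomials is a fixed linear function of $w$.

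Write $\delta(w)$ for the valuation of $\det B$, and put $\kappa(w):=\sum\kappa_iw_i$. Let $E_w^\circ \subset Y$ be the locus lying on exactly those $E_i$ with $w_i>0$. The real vectors $w \geq 0$ which satisfy our conditions and have $E_w^\circ \neq \emptyset$ form a finite union $\Sigma$ of closed rational polyhedral cones.

Denef's change of variables \cite[\S 3]{Denef} applies to both choices of $\Lambda$, since the resolution has good reduction. It shows that the matrices with contact vector $w$ have measure
$$
\tau_w(q)\,q^{-\kappa(w)}, \qquad \tau_w(q):=q^{-n^2}(q-1)^{\#\{i \,:\, w_i>0\}}\,\#E_w^\circ(\F_q).
$$
Consequently, the number of Gorenstein orders of colength $\delta$ in $\OK \otimes \Lambda$ is
\begin{equation}\label{E:Denef}
\prod_{i=1}^n(1-q^{-i})^{-1}\sum_{w \in \Sigma \cap \Z^I,\ \delta(w)=\delta}\tau_w(q)\,q^{n\delta-\kappa(w)}.
\end{equation}
This depends only on the residue field, which proves (1).

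The numbers $\tau_w(q)$ are bounded above, uniformly in $w$ and $q$. For a fixed good prime, they are bounded away from zero along a suitable sequence of powers $q$, over which we may assume that $\OK \otimes \F_q$ is split. Since every term of \eqref{E:Denef} is non-negative, Theorem \ref{T:Dimension} (1) implies
\begin{equation}\label{E:Discrepancy}
\kappa(w) \geq (n-\sigma_n)\delta(w)
\end{equation}
for all integral $w \in \Sigma$, and hence for all $w \in \Sigma$. Since all $\kappa_i \geq 1$, there are at most $(N+1)^{|I|}$ integral vectors $w$ with $\kappa(w)=N$. Thus \eqref{E:Denef} and \eqref{E:Discrepancy} give (2) for all good primes.

Let $p$ be one of the remaining primes. The preimage of $M_n(\Z_p)$ in $Y(\Q_p)$ is compact. Cover it by finitely many charts in which our polynomials and the Jacobian are monomials times functions of bounded valuation. In each chart, the contact vector of a basis of a Gorenstein order satisfies the inequalities defining one of the cones of $\Sigma$, up to a bounded error. A vector which satisfies a solvable system of linear inequalities up to a bounded error lies at bounded distance from a solution \cite{Hoffman}. Hence \eqref{E:Discrepancy} holds up to a bounded error, and the same summation proves (2) for $p$, after enlarging $C$.
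\end{proof}

\subsection{The Euler product}\label{S:Euler}
We will use Delange's Tauberian theorem \cite{Delange} in the following form. Suppose that a Dirichlet series with non-negative coefficients converges for $\operatorname{Re} s>a>0$. Suppose also that it extends meromorphically to a neighborhood of $\operatorname{Re} s \geq a$, with a pole of order $\rho \geq 1$ at $a$ and no other poles. Then the sum of its first $X$ coefficients is asymptotic to a positive constant times $X^a(\log X)^{\rho-1}$.

\begin{corollary}\label{C:Main}
For every \'etale $\Q$-algebra $K$ of degree $n \geq 2$, there is a constant $C_K>0$ such that
\begin{enumerate}
\item $N_K(X) \sim C_KX(\log X)^{\rho_K-1}$ if $n \leq 7$,
\item $N_K(X) \sim C_KX^{a_n}$ if $n \geq 8$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write
$$Z(s):=\sum_{m \geq 1}g(m)m^{-s}=\prod_pZ_p(s).$$
By Proposition \ref{P:Transfer} (2), each $Z_p(s)$ converges for $\operatorname{Re} s>\sigma_n$. Fix $\sigma'$ with $\sigma_n<\sigma'<a_n$. The same bound gives an integer $N$ such that the terms of $Z_p(s)$ with $\delta>N$ contribute $O(p^{-2})$, uniformly for $\operatorname{Re} s \geq \sigma'$.

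For $\delta \leq N$ and $p$ large, Proposition \ref{P:Transfer} (1) identifies $g(p^\delta)$ with the number of $\F_p$-points on a twisted form of $\G_\delta$. This variety is defined by a bounded number of polynomials of bounded degree, so the Lang--Weil estimates apply uniformly in $p$.

Suppose that $n \geq 8$. By Theorem \ref{T:Dimension} (3) and (4), there is an $\epsilon>0$ such that
$$
Z_p(s)=1+p^{-1-\delta_0(s-a_n)}+O(p^{-1-\epsilon}) \quad \text{ for } \operatorname{Re} s \geq a_n-\epsilon.
$$
After decreasing $\epsilon$, it follows that
$$Z(s)=\zeta\big(1+\delta_0(s-a_n)\big)H(s),$$
where the Euler product $H(s)$ converges absolutely for $\operatorname{Re} s>a_n-\epsilon$. Each of its factors is positive at $a_n$, so $H(a_n)>0$. The Tauberian theorem gives (2).

Now suppose that $n \leq 7$. The variety $\G_1$ consists of the orders $\{y : y_i \equiv y_j \bmod t\}$, one for each pair of branches. For large $p$, $g(p)$ is therefore the number of two-element subsets of $\Hom(K,\overline{\Q})$ fixed by Frobenius. This is the $p^{th}$ coefficient of the Dedekind zeta function of $K_2$, the \'etale algebra associated with the Galois set of such subsets. By Theorem \ref{T:Dimension} (2),
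$$
Z_p(s)=1+g(p)p^{-s}+O(p^{-1-\epsilon}) \quad \text{ for } \operatorname{Re} s \geq 1-\epsilon.
$$
Hence $Z(s)=\zeta_{K_2}(s)H(s)$, where $H$ is holomorphic near $\operatorname{Re} s \geq 1$ and $H(1)>0$. Since $K_2$ is a product of $\rho_K$ number fields, $Z(s)$ has a pole of order $\rho_K$ at $s=1$, and the Tauberian theorem gives (1).
\end{proof}

\end{document}
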